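\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gb}{\bar g}
\newcommand{\gr}{\mathring g}
\newcommand{\Vr}{\mathring V}
\newcommand{\Kr}{\mathring K}
\newcommand{\Kin}{K^{\mathrm{in}}}
\newcommand{\jm}{j_\Omega}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Nb}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nw}[1]{\|#1\|_{\mathsf w}}
\newcommand{\nr}[1]{\|#1\|_{\mathsf r}}

\title{Structural stability near a non-hyperbolic fixed point:\\ a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
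We give a short, self-contained proof of the theorem of Bauerschmidt, Brydges and Slade on third-order perturbations of a non-hyperbolic quadratic dynamical system. The flow with prescribed initial and final data is the fixed point of a contraction on a ball of weighted sequences. Its uniqueness, its distance from the unperturbed flow, and its differentiability in the initial condition all follow from this one contraction. The theorem supplies the critical trajectory in the renormalisation group treatment of the weakly self-avoiding walk and the $|\varphi|^4$ model in dimension four.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

For $j=0,1,2,\dots$, consider the quadratic map of $V=(g,z,\mu)\in\R^3$ with real coefficients
\begin{equation}\label{e:phi}
\bar\varphi_j(V)=
\begin{pmatrix}
g-\beta_jg^2\\
z-\theta_jg^2-\zeta_jgz\\
\eta_jg+\gamma_jz+\lambda_j\mu-\upsilon_j^{gg}g^2-\upsilon_j^{gz}gz-\upsilon_j^{zz}z^2
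-\upsilon_j^{g\mu}g\mu-\upsilon_j^{z\mu}z\mu
\end{pmatrix}.
\end{equation}
We couple $V$ to a further coordinate $K_j$, in a Banach space $\W_j$, by setting
\begin{equation}
\Phi_j(K_j,V_j)=\big(\psi_j(K_j,V_j),\ \bar\varphi_j(V_j)+\rho_j(K_j,V_j)\big)\in\W_{j+1}\oplus\R^3 .
\end{equation}
A \emph{global flow} of $\Phi$ is a sequence $x_j=(K_j,V_j)$ with $x_{j+1}=\Phi_j(x_j)$ for every $j\ge0$. The problem is to find one for which $(K_0,g_0)$ is prescribed and the limits $z_\infty,\mu_\infty$ of $z_j,\mu_j$ vanish.

Bauerschmidt, Brydges and Slade solved this problem in \cite[Theorem~1.4]{BBS}, for $\psi$ and $\rho$ of third order. They used the solution to locate the critical points of two four-dimensional models \cite{BBS-saw,BBS-phi4}. We reprove their theorem in full. The only results we quote are the contraction mapping principle and the implicit function theorem.

\subsection{Dynamical system}

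Under the hypotheses of \cite{BBS}, which we now recall, $K$ is contracted and $\mu$ is expanded. The coordinates $g$ and $z$ have multiplier $1$ at the origin, so the system is not hyperbolic.

Fix $\Omega>1$, and write $t_+=\max\{t,0\}$. For bounded $(\beta_j)$, let $\jm$ be the least $k\ge0$ such that $|\beta_j|\le\Omega^{-(j-k)_+}\|\beta\|_\infty$ for all $j$, with $\jm=\infty$ if there is none. Put
\begin{equation}
\chi_j=\Omega^{-(j-\jm)_+}.
\end{equation}
Thus $\chi_0=1$, $\chi_{j+1}\le\chi_j\le\Omega\chi_{j+1}$, and $|\beta_j|\le\|\beta\|_\infty\chi_j$. In the first two assumptions, $c>0$ and $\lambda>1$ are constants.

\medskip\noindent
\textbf{Assumption (A1).} We have $\|\beta\|_\infty<\infty$, and at most $c^{-1}$ indices $j\le\jm$ have $\beta_j<c$.

\medskip\noindent
\textbf{Assumption (A2).} Every $\lambda_j$ is at least $\lambda$, and at most $c^{-1}$ indices $j\le\jm$ have $\zeta_j>0$. The coefficients $\eta_j,\gamma_j,\theta_j,\zeta_j$ and the five coefficients $\upsilon_j$ are $O(\chi_j)$.

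\begin{prop}\label{p:quad}
Assume (A1--A2). For each small $g_0>0$, exactly one sequence $\bar V_j=(\gb_j,\bar z_j,\bar\mu_j)$ obeys $\bar V_{j+1}=\bar\varphi_j(\bar V_j)$, $\gb_0=g_0$ and $\bar z_\infty=\bar\mu_\infty=0$. It satisfies $0<\gb_j\le2g_0$ and $\bar z_j,\bar\mu_j=O(\chi_j\gb_j)$.
\end{prop}

The proof is in Section~\ref{s:quad}. Fix a small reference value $\gr_0>0$ (called $g_0'$ in \cite{BBS}). Let $\Vr=(\gr,\mathring z,\mathring\mu)$ be the sequence that the proposition attaches to it, and let $\ell_j=|\log\gr_j|$. For $a,h>0$, the domain $D_j=D_j(\gr_0,a,h)$ consists of the points $(K_j,V_j)$ with
\begin{equation}\label{e:D}
\|K_j\|_{\W_j}\le a\chi_j\gr_j^3,\qquad
|g_j-\gr_j|\le h\gr_j^2\ell_j,\qquad
|z_j-\mathring z_j|,\ |\mu_j-\mathring\mu_j|\le h\chi_j\gr_j^2\ell_j .
\end{equation}
We give $\R^3$ the maximum norm $|\cdot|$, and derivatives their operator norms.

\medskip\noindent
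\textbf{Assumption (A3).} The maps $\psi_j,\rho_j$ are $C^3$ on $D_j$. With constants $\kappa\in(0,\Omega^{-1})$, $R\in(0,a(1-\kappa\Omega))$ and $M>0$, the following hold on $D_j$, for $\phi\in\{\psi,\rho\}$ and $2\le n+m\le3$:
\begin{gather}
\|\psi_j(0,V_j)\|_{\W_{j+1}}\le R\chi_{j+1}\gr_{j+1}^3,\qquad
|\rho_j|\le M\chi_{j+1}\gr_{j+1}^3,\label{e:A0}\\
\|D_K\psi_j\|\le\kappa,\qquad \|D_K\rho_j\|\le M,\qquad
\|D_V\phi_j\|\le M\chi_{j+1}\gr_{j+1}^2,\label{e:A1}\\
\|D_V^mD_K^n\phi_j\|\le M(\chi_{j+1}\gr_{j+1}^3)^{1-n}(\gr_{j+1}^2\ell_{j+1})^{-m}.\label{e:A2}
\end{gather}

Constants written as $C$ or $O(\cdot)$ may depend on $\Omega$, on the constants in (A1--A2), on $a,\kappa,R,M$, and on the numbers $a_*,b$ below. They never depend on $j$, $\jm$, the initial conditions, or $h$.

\subsection{Main result}

Let $\bar\Phi=(\psi,\bar\varphi)$ be the system with $\rho=0$. By Proposition~\ref{p:quad}, the only candidate for a flow of $\bar\Phi$ with initial data $(K_0,g_0)$ and vanishing final data is $\bar x=(\bar K,\bar V)$, where $\bar K_0=K_0$ and $\bar K_{j+1}=\psi_j(\bar K_j,\bar V_j)$. The proof will show that $\bar x_j\in D_j$ for the initial data considered, so that this recursion makes sense.

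\begin{theorem}[{\cite[Theorem 1.4]{BBS}}]\label{t:main}
Assume (A1--A2), fix $a,\kappa,R,M$ as in (A3), and let $R/(1-\kappa\Omega)<a_*<a$ and $0<b<1$. There is an $h_*>0$, and for each $h\ge h_*$ a $g_*>0$, both independent of $\jm$, with the following property. Suppose that $0<\gr_0\le g_*$, that (A3) holds on the domains $D_j(\gr_0,a,h)$, and that $\|\Kr_0\|_{\W_0}\le a_*\gr_0^3$. Then $(\Kr_0,\gr_0)$ has a neighbourhood $\Nb\subset\W_0\oplus\R$ such that:
\begin{enumerate}[(i)]
\item For every $(K_0,g_0)\in\Nb$, exactly one global flow $x$ of $\Phi$ has these initial data, has $z_\infty=\mu_\infty=0$, and satisfies, for all $j$,
\begin{align}
\|K_j-\bar K_j\|_{\W_j}&\le b(a-a_*)\chi_j\gb_j^3,\label{e:b1}\\
|g_j-\gb_j|&\le bh\gb_j^2|\log\gb_j|,\label{e:b2}\\
|z_j-\bar z_j|,\ |\mu_j-\bar\mu_j|&\le bh\chi_j\gb_j^2|\log\gb_j|.\label{e:b3}
\end{align}
Here $\bar x$ is the flow of $\bar\Phi$ with the same initial and final data.
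\item Each $x_j$ is a $C^1$ function of $(K_0,g_0)\in\Nb$, and
\begin{equation}\label{e:der}
\frac{\partial z_0}{\partial g_0}=O(1),\qquad \frac{\partial\mu_0}{\partial g_0}=O(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rk}
The neighbourhood $\Nb$ is given explicitly in \eqref{e:N}, which also yields the uniformity of its size noted in \cite[Remark~1.5]{BBS}. The flow is unique among all flows with the given initial data that stay in the domains $D_j$. Second derivatives of $\psi$ and $\rho$ are needed only for (ii), and third derivatives are not needed. The bound \eqref{e:b1} is improved in Remark~\ref{r:K}.
\end{rk}

\paragraph{Earlier work.}
The proof in \cite{BBS} interpolates through the systems $(\psi,\bar\varphi+t\rho)$, $0\le t\le1$, and follows the flow by an ordinary differential equation in a sequence space. The theorem was later adapted to tricritical models in \cite{BLS}, and the interpolation is used above the upper critical dimension in \cite[Section~5]{Park}. For the hierarchical model there is no $z$, and $\mu_0$ can be tuned by the one-dimensional argument of Bleher and Sinai \cite{BlS,book}; that setting does not cover Theorem~\ref{t:main}.

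We use the classical method of Lyapunov and Perron \cite{Perron}, in the sequence-space form associated with Irwin \cite{Irwin}. It appears in renormalisation group work in \cite{BDH} and \cite[Theorem~2.16]{Bry}. Closest to our use of it are Abdesselam \cite{Abd}, who applies a contraction to the deviation from an approximate trajectory, and Falco \cite[Section~7]{Falco}, who treats the marginal Kosterlitz--Thouless flow. From \cite{BBS} we take the weights, the linearisation along $\Vr$, and the solution of triangular equations one row at a time. In particular, Proposition~\ref{p:quad} and Lemmas~\ref{l:g}, \ref{l:A3} and~\ref{l:lin} are pared-down variants of statements there. All are proved here.

The simplification is that these ingredients already suffice. We need no interpolation and no differential equation. We do not invert the linearisation of the full system along a variable sequence, or differentiate that inverse \cite[Lemmas~3.5, 4.4, 4.5]{BBS}. We need no estimates on derivatives of $\bar V$ and $\bar K$ in the initial data \cite[Lemmas~2.3, 3.4]{BBS}. Finally, telescoping sums replace the integral comparisons and product asymptotics of \cite[Lemma~2.1]{BBS}.

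\section{Quadratic flow}\label{s:quad}

In this section (A1--A2) are in force and $g_0>0$ is small.

\subsection{The forward recursion}

Let $\gb_0=g_0$ and $\gb_{j+1}=\gb_j(1-\beta_j\gb_j)$.

\begin{lemma}\label{l:g}
We have $\chi_j\gb_j\to0$ and, for all $l\ge j\ge0$,
\begin{gather}
0<\gb_l\le2\gb_j,\qquad \gb_{j+1}/\gb_j=1+O(g_0),\qquad
\prod_{k=j}^l(1-\zeta_k\gb_k)\ge\tfrac12,\label{e:mon}\\
\sum_{k<j}\chi_k\gb_k=O(|\log\gb_j|),\qquad
\sum_{k\ge j}\chi_k\gb_k^2=O(\chi_j\gb_j).\label{e:sums}
\end{gather}
\end{lemma}

\begin{proof}
Let $e_k=(c\chi_k-\beta_k)_++(\zeta_k)_+$. Then $e_k=O(\chi_k)$, and $e_k\ne0$ for at most $2/c$ indices $k\le\jm$. So there is a constant $E$ with
\[
c\chi_k\le\beta_k+e_k,\qquad \zeta_k\le e_k,\qquad \sum_{k\ge0}e_k\le E .
\]
Take $4g_0\max\{E,\|\beta\|_\infty\}\le1$, and suppose inductively that $0<\gb_k\le2g_0$ for $k<l$. For these $k$ we have $|\beta_k\gb_k|\le\frac12$, so $\gb_{k+1}>0$, and $(1-t)^{-1}\ge1+t$ gives $1/\gb_{k+1}\ge1/\gb_k+\beta_k$. Hence, for $j<l$,
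\[
\frac1{\gb_l}\ \ge\ \frac1{\gb_j}-E+c\sum_{k=j}^{l-1}\chi_k\ \ge\ \frac1{2\gb_j}+c\sum_{k=j}^{l-1}\chi_k .
\]
Thus $\gb_l\le2\gb_j$, which for $j=0$ advances the induction. If $\jm=\infty$ the display shows that $\gb_l\to0$, and otherwise $\chi_l\to0$. The ratio in \eqref{e:mon} is $1-\beta_j\gb_j$, and the product is at least $\prod_k(1-2g_0e_k)\ge1-2g_0E\ge\frac12$.

For \eqref{e:sums}, we sum the relations $\beta_k\gb_k\le\log(\gb_k/\gb_{k+1})$ and $\beta_k\gb_k^2=\gb_k-\gb_{k+1}$ to get
\[
c\sum_{k<j}\chi_k\gb_k\le\log(g_0/\gb_j)+2g_0E\le|\log\gb_j|,\qquad
c\sum_{k\ge j}\chi_k\gb_k^2\le\gb_j+4E\gb_j^2\le3\gb_j .
\]
This proves the first bound, and the second when $j\le\jm$. When $j>\jm$, the second follows from $\gb_k\le2\gb_j$ and the geometric sum $\sum_{k\ge j}\chi_k=O(\chi_j)$.
\end{proof}

\subsection{The backward recursions}

One scalar lemma handles $z$ and $\mu$, both here and in Section~\ref{s:lin}.

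\begin{lemma}\label{l:back}
Let $s_j>0$ satisfy $s_l\le2s_j$ for $l\ge j$. Suppose that either
\begin{enumerate}[(a)]
\item $p_j=1-\zeta_j\gb_j$ and $|f_j|\le\chi_j\gb_j^2s_j$ for all $j$, or
\item $p_j\ge\frac12(1+\lambda)$ and $|f_j|\le\chi_j\gb_js_j$ for all $j$.
\end{enumerate}
Then $v_{j+1}=p_jv_j+f_j$ has exactly one solution with $v_\infty=0$, and $v_j=O(\chi_j\gb_js_j)$.
\end{lemma}

\begin{proof}
In both cases $p_j\cdots p_l\ge\frac12$, so no nonzero solution of the homogeneous equation tends to $0$. This gives uniqueness. For existence, set
\[
v_j=-\sum_{l\ge j}\frac{f_l}{p_j\cdots p_l}.
\]
The sum of the absolute values is at most $4s_j\sum_{l\ge j}\chi_l\gb_l^2$ in case (a), and at most $4\chi_j\gb_js_j\sum_{n\ge1}(2/(1+\lambda))^n$ in case (b). By Lemma~\ref{l:g}, both are $O(\chi_j\gb_js_j)$ and tend to $0$. Separating the term $l=j$ verifies the recursion.
\end{proof}

\subsection{Proof of Proposition~\ref{p:quad}}

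The first row of \eqref{e:phi} determines $\gb$. The second is case (a) of Lemma~\ref{l:back}, with $f_j=-\theta_j\gb_j^2$ and constant $s_j$, so it determines $\bar z_j=O(\chi_j\gb_j)$. The third then reads $\bar\mu_{j+1}=p_j\bar\mu_j+f_j$, where $f_j=O(\chi_j\gb_j)$ does not involve $\bar\mu$, and
\begin{equation}\label{e:Lam}
p_j=\lambda_j-\upsilon_j^{g\mu}\gb_j-\upsilon_j^{z\mu}\bar z_j\ge\lambda-O(g_0)\ge\tfrac12(1+\lambda).
\end{equation}
Case (b), again with constant $s_j$, determines $\bar\mu_j=O(\chi_j\gb_j)$.\qed

\section{Proof of main result}

\subsection{Strategy}

We write $V=\Vr+U$ and keep $\Vr$ fixed as the initial data vary. The equation for $U$ becomes a fixed triangular linear equation, forced by a remainder of size $\chi_j\gr_j^3$. Its solution has size $\gr_j^2\ell_j$, whereas the domain allows $h\gr_j^2\ell_j$. Solving it therefore gains a factor $1/h$, in the bound and in the Lipschitz constant alike. Since $\psi$ already contracts $K$, we obtain a contraction for large $h$. The initial data enter it affinely, which leads to (ii). The flow $\bar x$ needs no separate study, because it is the case $\rho=0$.

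From now on (A1--A3) hold and $h\ge1$. We apply Section~\ref{s:quad} to $\gr$, and take $\gr_0$ small depending on $h$. In particular, as $\gr_j\le2\gr_0$, we may assume that
\begin{equation}\label{e:small}
\ell_j\ge1,\qquad h^2\gr_j\ell_j^2\le1\qquad\text{for all }j.
\end{equation}
We also set $\omega=1-R/a_*$. The hypothesis on $a_*$ gives $\kappa\Omega<\omega<1$.

\subsection{Weighted sequence spaces}

For sequences $K_j\in\W_j$ and $U_j=(U_j^g,U_j^z,U_j^\mu)\in\R^3$, define
\begin{equation}\label{e:norm}
\nw{K}=\sup_j\frac{\|K_j\|_{\W_j}}{a\chi_j\gr_j^3},\qquad
\nw{U}=\sup_j\frac{\max\{|U_j^g|,\ |U_j^z|/\chi_j,\ |U_j^\mu|/\chi_j\}}{h\gr_j^2\ell_j}.
\end{equation}
The pairs $y=(K,U)$ for which $\nw{y}=\max\{\nw K,\nw U\}$ is finite form a Banach space. Let $\B$ be its closed unit ball. We associate to $y$ the sequence $x=(K,\Vr+U)$. By \eqref{e:D}, $y\in\B$ if and only if $x_j\in D_j$ for all $j$. Forcing terms $r_j\in\R^3$ are measured by
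\begin{equation}
\nr{r}=\sup_j\frac{|r_j|}{\chi_j\gr_j^3}.
\end{equation}

\subsection{Consequences of Assumption (A3)}

The upper left entry of $D\bar\varphi_j(\Vr_j)$ is $1-2\beta_j\gr_j$. We replace it by $(1-\beta_j\gr_j)^2=\gr_{j+1}^2/\gr_j^2$, whose products telescope, and call the resulting matrix $L_j$. By Proposition~\ref{p:quad} and \eqref{e:Lam},
\begin{equation}\label{e:L}
L_j=D\bar\varphi_j(\Vr_j)+O(\chi_j\gr_j^2),\qquad
L_j=\begin{pmatrix}
\gr_{j+1}^2/\gr_j^2&0&0\\
O(\chi_j\gr_j)&1-\zeta_j\gr_j&0\\
O(\chi_j)&O(\chi_j)&\Lambda_j
\end{pmatrix},
\end{equation}
with $\Lambda_j\ge\frac12(1+\lambda)$. For $y\in\B$, define sequences $\Psi(y)$ and $r(y)$ by $\Psi_0(y)=0$ and
\begin{equation}
\Psi_{j+1}(y)=\psi_j(x_j),\qquad
r_j(y)=\bar\varphi_j(\Vr_j+U_j)-\bar\varphi_j(\Vr_j)-L_jU_j+\rho_j(x_j).
\end{equation}
Then $x$ is a global flow of $\Phi$ precisely when, for all $j$,
\begin{equation}\label{e:flow}
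K_{j+1}=\Psi_{j+1}(y),\qquad U_{j+1}=L_jU_j+r_j(y).
\end{equation}

\begin{lemma}\label{l:A3}
For $y=(K,U)$ and $y'$ in $\B$,
\begin{align}
\nw{\Psi(y)-\Psi(y')}&\le\omega\nw{y-y'},&\nw{\Psi(y)}&\le R/a+\omega\nw K,\label{e:Psi}\\
\nr{r(y)-r(y')}&\le C\nw{y-y'},&\nr{r(y)}&\le C.\label{e:r}
\end{align}
In these norms, $\Psi$ and $r$ are $C^1$ on the interior of $\B$.
\end{lemma}

\begin{proof}
The domains $D_j$ are convex. By \eqref{e:A1}, \eqref{e:mon} and \eqref{e:small}, the Lipschitz constant of $\Psi$ is therefore at most
\[
\sup_j\frac{\kappa\cdot a\chi_j\gr_j^3+M\chi_{j+1}\gr_{j+1}^2\cdot h\gr_j^2\ell_j}{a\chi_{j+1}\gr_{j+1}^3}
\le\kappa\Omega+O(\gr_0^{1/2})\le\omega .
\]
Taking $y'=(0,U)$ and using \eqref{e:A0} gives the second bound in \eqref{e:Psi}.

Since $D^2\bar\varphi_j=O(\chi_j)$ and $|U_j|\le h\gr_j^2\ell_j$, it follows from \eqref{e:L} and \eqref{e:A1} that
\[
D_{U_j}r_j=D\bar\varphi_j(\Vr_j+U_j)-L_j+D_V\rho_j(x_j)=O(h\chi_j\gr_j^2\ell_j),\qquad \|D_{K_j}r_j\|\le M .
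\]
So the Lipschitz constant of $r$ is at most $Ma+\sup_jO(h^2\gr_j\ell_j^2)=O(1)$. As $\nr{r(0)}=O(1)$ by \eqref{e:A0}, this proves \eqref{e:r}.

Finally, evaluate the second derivative of $\Psi_{j+1}$ or $r_j$ on two vectors in $\B$. The map $\bar\varphi_j$ contributes $O(\chi_jh^2\gr_j^4\ell_j^2)$. By \eqref{e:A2}, each other term is bounded, for some $n+m=2$, by
\[
M(\chi_{j+1}\gr_{j+1}^3)^{1-n}(\gr_{j+1}^2\ell_{j+1})^{-m}\,(a\chi_j\gr_j^3)^n(h\gr_j^2\ell_j)^m .
\]
All of these are $O(h^2\chi_j\gr_j^3)$, uniformly in $j$. By Taylor's formula, the termwise derivatives of $\Psi$ and $r$ approximate their increments with error $O(h^2\nw{y-y'}^2)$, and are Lipschitz in $y$ in operator norm. They are thus continuous Fr\'echet derivatives.
\end{proof}

\subsection{Reduction to a fixed point equation}

The linear part of \eqref{e:flow} is solved by the next lemma, whose proof is in Section~\ref{s:lin}.

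\begin{lemma}\label{l:lin}
If $\xi\in\R$ and $\nr r<\infty$, then the problem
\begin{equation}\label{e:lin}
U_{j+1}=L_jU_j+r_j,\qquad U_0^g=\xi,\qquad U_\infty^z=U_\infty^\mu=0
\end{equation}
has exactly one solution $U=S(\xi,r)$. The map $S$ is linear, and
\begin{equation}\label{e:S}
\nw{S(\xi,r)}\le\frac Ch\Big(\frac{|\xi|}{\gr_0^2\ell_0}+\nr r\Big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $\alpha=a_*/a$ and $\eps=\frac13(1-\alpha)\min\{b,1-b\}$. The open set
\begin{equation}\label{e:N}
\Nb=\big\{(\Kin,g_0):\ \|\Kin\|_{\W_0}<(\alpha+\eps)a\gr_0^3,\ \ |g_0-\gr_0|<\gr_0^2\ell_0\big\}
\end{equation}
contains $(\Kr_0,\gr_0)$. For $u=(\Kin,g_0)\in\Nb$ and $y\in\B$, put
\begin{equation}\label{e:T}
T_u(y)=\Big((\Kin,0,0,\dots)+\Psi(y),\ \ S\big(g_0-\gr_0,r(y)\big)\Big).
\end{equation}
Since $\chi_j\gr_j\to0$, every $y\in\B$ has $U^z_\infty=U^\mu_\infty=0$, and its sequence $x$ has $z_\infty=\mu_\infty=0$. By \eqref{e:flow} and Lemma~\ref{l:lin}, $T_u(y)=y$ thus holds if and only if $x$ is a global flow of $\Phi$ with initial data $u$.

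\smallskip\noindent\emph{Existence.}
By \eqref{e:r} and \eqref{e:S}, the second component of $T_u$ has norm and Lipschitz constant at most $C_1/h$ on $\B$, with $C_1$ independent of $h$. Let
\[
h\ge h_*=\max\{1,\ C_1/\eps,\ C_1/\omega\}.
\]
By \eqref{e:Psi}, $T_u$ is then $\omega$-Lipschitz on $\B$. Since $R/a+\omega(\alpha+\eps)=\alpha+\omega\eps$, it also maps the closed set
\[
\B_*=\{(K,U):\ \nw K\le\alpha+\eps,\ \nw U\le\eps\}\subset\operatorname{int}\B
\]
into itself. By the contraction mapping principle, $T_u$ has a fixed point $y=y(u)\in\B_*$. The Lipschitz bound excludes any other fixed point in $\B$.

\smallskip\noindent\emph{Bounds.}
Assumption (A3) remains true, with the same constants, if $\rho$ is replaced by $0$. So there is also a fixed point $\bar y=(\bar K,\bar U)\in\B_*$ for $\bar\Phi$. By the uniqueness in Proposition~\ref{p:quad}, its associated sequence is $\bar x$. Now $K-\bar K=\Psi(y)-\Psi(\bar y)$, so $\nw{K-\bar K}\le\omega\nw{y-\bar y}$. As $\omega<1$, the maximum defining $\nw{y-\bar y}$ is attained by the other component:
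\begin{equation}\label{e:close}
\nw{y-\bar y}=\nw{U-\bar U}\le2\eps .
\end{equation}
Let $\|\cdot\|_{\bar{\mathsf w}}$ be the norm \eqref{e:norm} with $\gb_j,|\log\gb_j|$ in place of $\gr_j,\ell_j$. Since $\bar y\in\B$, we have $|\gb_j/\gr_j-1|\le h\gr_j\ell_j\le(2\gr_0)^{1/2}$. For small $\gr_0$, each of the two norms is therefore at most $1+\eps$ times the other. The bounds \eqref{e:b1}--\eqref{e:b3} state that
\begin{equation}\label{e:goal}
\|K-\bar K\|_{\bar{\mathsf w}}\le b(1-\alpha),\qquad \|U-\bar U\|_{\bar{\mathsf w}}\le b .
\end{equation}
They follow from \eqref{e:close}, because $2\eps(1+\eps)\le3\eps\le b(1-\alpha)$.

\smallskip\noindent\emph{Uniqueness.}
Since $\bar y\in\B_*$, any $(K,U)$ obeying \eqref{e:goal} has $\nw K\le\alpha+b(1-\alpha)+2\eps\le1$ and $\nw U\le b+2\eps\le1$. So it lies in $\B$, where the fixed point is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
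By Lemmas~\ref{l:A3} and~\ref{l:lin}, the map $(u,y)\mapsto y-T_u(y)$ is $C^1$ on $\Nb\times\operatorname{int}\B$. Its $y$-derivative $1-D_yT_u$ has an inverse of norm at most $(1-\omega)^{-1}$. The implicit function theorem says that the zero set of such a map is locally the graph of a $C^1$ function of $u$. This zero set is the graph of $y(u)$, so $y(u)$ and hence each $x_j$ is $C^1$. Differentiating $y=T_u(y)$ and using \eqref{e:S}, we obtain
\[
\frac{\partial y}{\partial g_0}=(1-D_yT_u)^{-1}\big(0,S(1,0)\big),\qquad
\Big\|\frac{\partial y}{\partial g_0}\Big\|_{\mathsf w}\le\frac{C}{h\gr_0^2\ell_0}.
\]
The weight of $U_0^z$ and $U_0^\mu$ in \eqref{e:norm} is $h\gr_0^2\ell_0$, so this gives \eqref{e:der}.
\end{proof}

\begin{rk}\label{r:K}
The proof gives $\nw{U-\bar U}\le2C_1/h$, and so $|V_j-\bar V_j|=O(\gr_j^2\ell_j)$. Let $d_j=\|K_j-\bar K_j\|_{\W_j}/(\chi_j\gr_j^4\ell_j)$. Then $d_0=0$, and \eqref{e:A1} gives $d_{j+1}\le\omega d_j+O(1)$ for small $\gr_0$. Therefore
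\[
\|K_j-\bar K_j\|_{\W_j}=O(\chi_j\gb_j^4|\log\gb_j|).
\]
The decay rates in \eqref{e:b1}--\eqref{e:b3} were conjectured to be optimal in \cite[Remark~1.6(ii)]{BBS}. When $\jm=\infty$, this shows that the rate in \eqref{e:b1} is not.
\end{rk}

\section{Proof of Lemma~\ref{l:lin}}\label{s:lin}

We solve the three rows of \eqref{e:lin} in turn, using the form \eqref{e:L} of $L_j$. Each row will have a unique solution, so $S$ is well defined and linear. By scaling, we may assume that $|\xi|\le\gr_0^2\ell_0$ and $|r_j|\le\chi_j\gr_j^3$, and we must then show that $\nw U=O(1/h)$.

After division by $\gr_{j+1}^2$, the first row telescopes. By Lemma~\ref{l:g}, which also gives $\ell_0\le\ell_j+\log2$,
\[
\frac{U_j^g}{\gr_j^2}=\frac{\xi}{\gr_0^2}+\sum_{k<j}\frac{r_k^g}{\gr_{k+1}^2}
=O\Big(\ell_0+\sum_{k<j}\chi_k\gr_k\Big)=O(\ell_j).
\]

For the other rows we use Lemma~\ref{l:back}, with $s_j$ a constant multiple of $\gr_j\ell_j$. The condition $s_l\le2s_j$ holds because $\gr_l\le2\gr_j$ and $t|\log t|$ is increasing for small $t$. Given $U^g$, the second row reads
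\[
U_{j+1}^z=(1-\zeta_j\gr_j)U_j^z+O(\chi_j\gr_j^3\ell_j),
\]
and case (a) yields a unique solution tending to $0$, with $U_j^z=O(\chi_j\gr_j^2\ell_j)$. Given $U^g$ and $U^z$, the third row reads
\[
U_{j+1}^\mu=\Lambda_jU_j^\mu+O(\chi_j\gr_j^2\ell_j),
\]
and case (b) yields a unique solution tending to $0$, with $U_j^\mu=O(\chi_j\gr_j^2\ell_j)$. By \eqref{e:norm}, these three bounds say that $\nw U=O(1/h)$. This proves the lemma, and with it Theorem~\ref{t:main}.\qed

\end{document}
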